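\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\title{Orbifold K-theory by Inverting One Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adem and Ruan which decomposes
the rational K-theory ring of a compact quotient orbifold $M/G$ over the
cyclic subgroups of $G$. Vector bundles can be pulled back to the
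inertia space $\Lambda$ both from $M$ and from $\Lambda/G$. We show that
both pullbacks become isomorphisms once a single explicit class is
inverted. The equivariant Chern character is one of them followed by the
inverse of the other, and the decomposition results from taking Galois
invariants. The formula for the twisted K-theory of a global quotient is
obtained as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation}

The K-theory of an orbifold records more than the K-theory of its
underlying space, because the local groups act on the fibers of a vector
bundle. Rationally, the extra information is carried by the twisted
sectors. For quotients by finite groups this goes back to
S\l omi\'nska \cite{Sl}, Baum--Connes \cite{BC} and Atiyah--Segal
\cite{AS}, and L\"uck--Oliver \cite{LO} gave a multiplicative version
over $\Q$ for proper actions of discrete groups. Adem and Ruan
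\cite[Theorem 5.1]{AR} proved the corresponding decomposition for every
almost free action of a compact Lie group on a compact manifold. Their
theorem is the subject of this paper.

The usual proofs begin by constructing a Chern character. In \cite{AR}
one splits bundles over a fixed-point set into isotypic pieces, passes to
the Borel construction, and returns to the orbit space by a Leray
spectral sequence. The resulting map is then examined on orbits, and the
proof is completed by means of an equivariant triangulation. Proofs with
complex coefficients have been based on the Atiyah--Segal completion
theorem \cite{FHT}, on cyclic homology \cite{TX}, and on Chern--Weil
theory together with the theorem of Baum and Connes \cite{HW}.

Our purpose is to show that this construction can be omitted. The idea
is already visible when a finite group $H$ acts on a point. The
complexified K-theory of $H$, acting on itself by conjugation, consists
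of the conjugation invariant functions of a commuting pair $(g,h)$. Here
$g$ is the point of the base and $h$ is the argument of a character.
Representations of $H$ give functions of $h$ alone. Bundles on the set of
conjugacy classes give functions of $g$ alone. Restriction to the
diagonal $g=h$ identifies the two.

For a general action it makes no literal sense to restrict to this
diagonal. However, there is a K-theory class $u$ whose character is the
characteristic function of the diagonal, and we can invert it. This
yields two ring isomorphisms, both given by pulling back bundles. They
are checked together, and the check amounts to the fact that the
characters of a finite group span its class functions. We use only the
slice theorem, the elementary properties of equivariant K-theory, and
the non-equivariant Chern isomorphism.

The preliminaries are in section 2, the two isomorphisms in section 3,
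and the decomposition in section 4, where we also explain what is
borrowed from earlier work. In section 5 we deduce the twisted
decomposition \cite[Theorem 7.4]{AR} from the untwisted one.

\section{Almost Free Actions and Inertia}

Throughout, $G$ is a compact Lie group and all spaces are locally compact
and Hausdorff. An action is \emph{almost free} if its stabilizers are
finite; it need not be effective. A compact quotient orbifold is
$X=M/G$, where $M$ is a compact manifold with a smooth almost free
$G$--action, and by definition $K^*_{orb}(X)=K^*_G(M)$.

In place of a triangulation we use a much weaker kind of decomposition.

\begin{definition}
A \emph{block} is a $G$--space $G/H\times B$, where $H$ is finite and $G$
acts trivially on $B$. A $G$--space $Y$ is \emph{layered} if there are
invariant open sets $\emptyset=U_0\subset\dots\subset U_r=Y$ such that
each $U_i\setminus U_{i-1}$ is a block.
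\end{definition}

A layered space has only finitely many conjugacy classes of stabilizers.
A finite almost free $G$--CW complex is layered by its open cells.

\begin{lemma}\label{layered}
A compact manifold $M$ with a smooth almost free $G$--action is layered.
\end{lemma}

\begin{proof}
A closed invariant subset of a block is a block, so a closed invariant
subset of a layered space is layered. If an invariant open set and its
complement are layered, then so is the whole space. Hence a finite union
of layered invariant open sets is layered.

By the slice theorem \cite[VI.2]{Br}, $M$ is a finite union of invariant
open sets $G\times_HD$, where $H$ is finite and $D$ is an orthogonal
representation of $H$. Such a set consists of the closed orbit $G/H$ and
its complement $(G\times_HS(D))\times\mathbb R$, where $S(D)$ is the unit
sphere. Now $G\times_HS(D)$ is either empty or a compact almost free
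$G$--manifold of smaller dimension than $M$, and the lemma follows by
induction on the dimension.
\end{proof}

\begin{definition}
The \emph{inertia space} of a $G$--space $Y$ is
\[
\Lambda Y=\{(g,x)\in G\times Y~|~gx=x\},\qquad
a\cdot(g,x)=(aga^{-1},ax).
\]
We write $p:\Lambda Y\to Y$ and $q:\Lambda Y\to\Lambda Y/G$ for the two
projections. Both are proper.
\end{definition}

For finite $H$, every orbit in $\Lambda(G/H)$ contains a point $(g,1H)$
with $g\in H$ unique up to conjugacy in $H$, and the stabilizer of this
point is the centralizer $Z_H(g)$. Thus
\begin{equation}\label{block}
\Lambda(G/H\times B)=\bigsqcup_{(g)\subset H}G/Z_H(g)\times B ,
\end{equation}
where $(g)$ runs over the conjugacy classes of $H$.

Our K-theory is complex, $\Z/2$--graded and compactly supported.
Cohomology is $\Z/2$--graded \v Cech cohomology; on the underlying space
of an orbifold, which is locally contractible, this agrees with singular
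cohomology. We need three standard facts. The first two are in
\cite[\S\S2--3]{Se} and the third is in \cite[V.3]{Ka}.

\medskip
(2i) An invariant open set $U\subset Y$ gives an exact sequence
\[
\cdots\to K^*_G(U)\to K^*_G(Y)\to K^*_G(Y\setminus U)\to
K^{*+1}_G(U)\to\cdots .
\]
It is natural for proper maps and for change of groups, and its maps
commute with multiplication by any $G$--vector bundle on $Y$.

\medskip
(2ii) Restriction to $\{1H\}\times B$ gives
$K^*_G(G/H\times B)\cong K^*_H(B)\cong R(H)\otimes K^*(B)$. A bundle
pulled back from $G/H$ acts by multiplication on the first factor by its
fiber at $1H$.

\medskip
(2iii) For compact $Y$ the Chern character is a natural ring isomorphism
$\ch:K^*(Y)\otimes\Q\cong H^*(Y;\Q)$.

\section{Two Pullbacks in Equivariant K-Theory}

Let $M$ be any compact layered $G$--space and put $\Lambda=\Lambda M$.
Fix a common multiple $m$ of the orders of the stabilizers, and let
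$F=\Q(\zeta_m)\subset\C$. A subscript $F$ denotes tensor product with
$F$. If the order of a finite group $H$ divides $m$, then its irreducible
characters take values in $F$, and so they identify $R(H)_F$ with the
ring of $F$--valued class functions on $H$.

Choose a faithful complex representation $V$ of $G$, of dimension $n$.
For each $m$--th root of unity $\lambda$, let $V_\lambda$ be the
$G$--vector bundle on $\Lambda$ whose fiber at $(g,x)$ is the
$\lambda$--eigenspace of $g$ on $V$. It is a vector bundle because it is
the image of the continuous projection
$\frac1m\sum_{j=0}^{m-1}\lambda^{-j}g^j$. Let $S$ be the finite set of
complex numbers, other than $n$, which are sums of $n$ roots of unity of
order dividing $m$. This set is Galois stable, so the polynomial
\[
f(T)=\prod_{s\in S}\frac{T-s}{n-s}
\]
has rational coefficients.

\begin{definition}
The \emph{diagonal class} is $u=f(t)\in K^0_G(\Lambda)_F$, where
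$t=\sum_\lambda\lambda^{-1}[V_\lambda]$.
\end{definition}

Let $h$ be an element of the stabilizer of $(g,x)$. The character of the
fiber of $t$ at $(g,x)$ takes at $h$ the value
\[
\sum_\lambda\lambda^{-1}\tr(h\,|\,V_\lambda)=\tr(g^{-1}h\,|\,V).
\]
Since $g^{-1}h$ fixes $x$ and $V$ is faithful, this number is $n$ if
$h=g$ and belongs to $S$ otherwise. Therefore
\begin{equation}\label{delta}
\text{the character of $u$ at $(g,x)$ is $1$ at $h=g$ and $0$ at all
$h\ne g$.}
\end{equation}

\begin{proposition}\label{two}
Both of the ring homomorphisms
\[
K^*_G(M)_F\xrightarrow{\ p^*\ }K^*_G(\Lambda)_F[u^{-1}]
\xleftarrow{\ q^*\ }K^*(\Lambda/G)_F
\]
are isomorphisms.
\end{proposition}

\begin{proof}
The same diagram is defined for every invariant locally closed
$Y\subset M$, with $u$ acting on $K^*_G(\Lambda Y)_F$ through the
restrictions of the bundles $V_\lambda$. Localization is exact, so for an
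invariant open $U\subset Y$ each of the three terms has an exact sequence
(2i), and $p^*$ and $q^*$ are maps of exact sequences. By the five lemma
it is enough to treat a block $Y=G/H\times B$.

The bundles $V_\lambda$ depend only on the coordinate $g$. Hence, by
\eqref{block} and (2ii), the diagram for $Y$ before localization is the
tensor product of $K^*(B)$ with
\[
R(H)_F\xrightarrow{\ \text{restriction}\ }
\prod_{(g)\subset H}R(Z_H(g))_F
\xleftarrow{\ \text{constants}\ }\prod_{(g)\subset H}F .
\]
By \eqref{delta}, $u$ acts on the factor $R(Z_H(g))_F$ as the
characteristic function of the central element $g$. Inverting $u$
therefore replaces this factor by $F$, through evaluation at $g$. The
right arrow becomes the identity. The left arrow becomes
$\chi\mapsto(\chi(g))_{(g)}$, which is the identification of $R(H)_F$
with the class functions.
\end{proof}

\begin{definition}
We write
$\Phi=(q^*)^{-1}p^*:K^*_G(M)_F\cong K^*(\Lambda/G)_F$. The ring
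isomorphism
\[
\ch_G=\ch\circ\Phi:K^*_G(M)_F\cong H^*(\Lambda/G;F)
\]
is the \emph{equivariant Chern character}.
\end{definition}

Thus $\Phi(a)$ is the unique class $b$ such that
\begin{equation}\label{char}
u^j(p^*a-q^*b)=0\quad\text{for some }j\ge0 .
\end{equation}
If $u'$ comes from another choice of $V$ and $m$, then the proof of
Proposition \ref{two} applies equally to $uu'$, over a common cyclotomic
field. So $\Phi$ does not depend on the choices. It is natural for
$G$--maps $M'\to M$, since we can use the same $V$ and $m$ for both
spaces.

\section{The Decomposition over Cyclic Subgroups}

For a finite cyclic subgroup $C\subset G$, let $W_G(C)=N_G(C)/Z_G(C)$.
This group embeds in $\operatorname{Aut}(C)=(\Z/|C|)^\times$. It is
therefore finite, and it acts on $\Q(\zeta_{|C|})$ by Galois
automorphisms as well as on $M^C/Z_G(C)$.

\begin{theorem}[Adem--Ruan]\label{main}
Let $X=M/G$ be a compact quotient orbifold, with $G$ a compact Lie group.
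The equivariant Chern character restricts to an isomorphism of
$\Z/2$--graded rings
\[
K^*_{orb}(X)\otimes\Q\cong\prod_{(C)}
\bigl[H^*(M^C/Z_G(C);\Q)\otimes\Q(\zeta_{|C|})\bigr]^{W_G(C)},
\]
where $(C)$ runs over the conjugacy classes of finite cyclic subgroups of
$G$. The same holds for $K^*_G(M)\otimes\Q$ when $M$ is any compact
layered $G$--space.
\end{theorem}

\begin{proof}
By Lemma \ref{layered} it suffices to prove the last assertion. We take
Galois invariants in Proposition \ref{two}.

For $k\in\Gamma=(\Z/m)^\times$, let $\sigma_k$ be the automorphism
$\zeta_m\mapsto\zeta_m^k$ of $F$, and let $\kappa_k$ be the
$G$--homeomorphism $(g,x)\mapsto(g^k,x)$ of $\Lambda$. Let $k$ act by
$(\kappa_k^{-1})^*\otimes\sigma_k$ on the K-theory and cohomology of
$\Lambda$ and $\Lambda/G$, and by $1\otimes\sigma_k$ on $K^*_G(M)_F$.
Then $p^*$, $q^*$ and $\ch$ are $\Gamma$--equivariant. Moreover
$(\kappa_k^{-1})^*V_\lambda=V_{\lambda^k}$, so $\Gamma$ fixes $t$, and
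hence fixes $u$. It follows that $\ch_G$ is $\Gamma$--equivariant and
restricts to a ring isomorphism
\[
K^*_G(M)\otimes\Q\cong H^*(\Lambda/G;F)^\Gamma .
\]

It remains to write out the right side. Only finitely many classes $(C)$
have $M^C\neq\emptyset$, and for these $|C|$ divides $m$. Let $\gen(C)$
be the set of generators of $C$. The space $\Lambda$ is the disjoint
union of the compact sets $\Lambda_C=G\cdot(\gen(C)\times M^C)$. An
element of $G$ which conjugates one generator of $C$ to another
normalizes $C$. Hence
\begin{equation}\label{sector}
\Lambda_C/G=\bigl(\gen(C)\times M^C/Z_G(C)\bigr)/W_G(C),
\end{equation}
the evident continuous bijection being a homeomorphism by compactness.
As $W_G(C)$ acts freely on $\gen(C)$, we obtain
\[
H^*(\Lambda_C/G;F)=
\bigl[H^*(M^C/Z_G(C);\Q)\otimes\operatorname{Map}(\gen(C),F)\bigr]^{W_G(C)}.
\]
The group $\Gamma$ commutes with $W_G(C)$ and acts only on the second
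factor. Its invariants there are the functions $\varphi$ with
$\varphi(c^k)=\sigma_k\varphi(c)$ for all $k$ and $c$. Since $\Gamma$ is
transitive on $\gen(C)$, evaluation at one generator identifies these
functions with the subfield of $F$ fixed by all $k\equiv1\pmod{|C|}$,
which is $\Q(\zeta_{|C|})$. An element $w\in W_G(C)$ with
$w^{-1}cw=c^k$ acts on this field by $\sigma_k$. This is the stated
decomposition.
\end{proof}

\begin{corollary}
There is an additive isomorphism
\[
K^*_{orb}(X)\otimes\Q\cong\bigoplus_{(g)}H^*(M^g/Z_G(g);\Q),
\]
where $(g)$ runs over the conjugacy classes of $G$. Up to regrading, the
right side is the orbifold cohomology of $X$.
\end{corollary}

\begin{proof}
By \eqref{sector}, $\Lambda/G=\bigsqcup_{(g)}M^g/Z_G(g)$. So $\ch_G$
makes the two sides isomorphic after tensoring with $F$, and they have
the same dimension in each parity.
\end{proof}

The proof of the theorem is complete, but we should confirm that $\ch_G$
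is the familiar map. Any $G$--bundle $E$ on $\Lambda$ splits into the
eigenbundles $E_\lambda$ of the automorphism which acts by $g$ over
$(g,x)$. The formula $\tau[E]=\sum_\lambda\lambda[E_\lambda]$ defines a
ring endomorphism of $K^0_G(\Lambda)_F$, and it extends to odd degree by
replacing $\Lambda$ with $\Lambda\times\mathbb S^1$. Clearly
$\tau q^*=q^*$ and $\tau(t)=[V]$. Applying $\tau$ to \eqref{char} gives
\begin{equation}\label{formula}
f([V])^j\bigl(\tau p^*a-q^*\Phi(a)\bigr)=0 .
\end{equation}

\begin{proposition}\label{same}
Let $g\in G$, let $Z=Z_G(g)$, and let $\pi:EZ\times_ZM^g\to M^g/Z$ be the
projection. For a $G$--bundle $E$ on $M$, the component $\ch_g(E)$ of
$\ch_G(E)$ on $M^g/Z$ satisfies
\[
\pi^*\ch_g(E)=\sum_\lambda\lambda\,\ch(EZ\times_ZE_\lambda),
\]
where the $E_\lambda$ are the eigenbundles of $g$ on $E|_{M^g}$. The
analogous formula holds in odd degree.
\end{proposition}

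\begin{proof}
Restrict \eqref{formula} to the $Z$--space $\{g\}\times M^g$ and take the
Chern character in $\prod_iH^i(EZ\times_ZM^g;F)$. The image of $f([V])$
has constant term $f(n)=1$, so it is invertible.
\end{proof}

This formula is the definition of the Chern character in \cite{AR}, at a
generator $g$ of $C$. Thus Theorem \ref{main} concerns the same map as
theirs. This comparison is the only place where the Borel construction
occurs.

\begin{example}
Let $G=\mathbb S^1$ act on $\mathbb S^3\subset\C^2$ with weights $2$ and
$3$. Take $m=6$ and let $V=L$ be the standard character. On the sector of
$g$ we have $u=\frac16\sum_{j=0}^5(g^{-1}L)^j$. For $g=1$, inverting $u$
in
\[
K^*_G(\mathbb S^3)_F=F[L]/\bigl((1-L^2)(1-L^3)\bigr)
\]
leaves $F[L]/((L-1)^2)\cong K^*(\mathbb S^2)_F$. In this ring
$u=1+\frac52(L-1)$, so $u$ need not be idempotent. The other three
sectors are single orbits, each contributing $F$. Two of them are
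interchanged by $\Gamma$, and the invariants are
$H^*(\mathbb S^2;\Q)\times\Q\times\Q(\zeta_3)$.
\end{example}

\begin{remark}
Several ingredients above are known. The reduction to orbits by exact
sequences is the method of \cite{AS}, \cite{LO} and \cite{AR}. The
assertion about $p^*$ is a form of Segal's localization theorem
\cite[\S4]{Se}. Its closest relatives are the restriction isomorphism
for completions in \cite[\S3]{FHT} and, in algebraic K-theory, the
results of Vezzosi--Vistoli \cite{VV} and Edidin--Graham \cite{EG}. In
particular, the middle ring in Proposition \ref{two} is a topological
counterpart of the ``central summand'' of \cite{EG}. The operator $\tau$
appears in \cite{AS} and \cite{To}, and the passage to rational
coefficients by Galois invariants follows the pattern of \cite{HKR}.

The step we have not seen elsewhere is to map $K^*(\Lambda/G)$ directly
into that middle ring by the plain pullback $q^*$, and to verify both
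isomorphisms at once with the class $u$. It is this which removes the
isotypic splitting homomorphism of \cite{LO}, the Borel construction and
the Leray spectral sequence from the proof. It also leaves nothing to
check about products or boundary maps, since only pullbacks are
involved. Lemma \ref{layered} takes the place of Illman's triangulation
theorem \cite{Il}.
\end{remark}

\section{Twisting by Discrete Torsion}

Now let $G$ be finite and let $Y$ be a finite $G$--CW complex. A
normalized cocycle $\alpha:G\times G\to\mathbb S^1$ defines a central
extension $\widetilde G_\alpha=G\times\mathbb S^1$, with product
$(g,s)(h,s')=(gh,\alpha(g,h)ss')$. The twisted group
${}^\alpha K^*_G(Y)$ of \cite{AR} is formed from the
$\widetilde G_\alpha$--bundles on $Y$ on which the central circle acts
by scalar multiplication. Put $\hat g=(g,1)$. For $z\in Z_G(g)$ we have
\[
\hat z\hat g\hat z^{-1}=L^\alpha_g(z)\,\hat g,\qquad
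L_g^\alpha(z)=\alpha(z,g)\alpha(g,z)^{-1},
\]
and $L^\alpha_g$ is a one-dimensional complex representation of $Z_G(g)$.
We let $Z_G(g)$ act on $K^*(Y^g)$ by pullback.

\begin{theorem}[Adem--Ruan]
There is an isomorphism
\[
{}^\alpha K^*_G(Y)\otimes\C\cong\bigoplus_{(g)}
\bigl(K^*(Y^g)\otimes L^\alpha_g\bigr)^{Z_G(g)} .
\]
\end{theorem}

\begin{proof}
Both sides depend only on the class of $\alpha$, and $|G|$ annihilates
$H^2(G,\mathbb S^1)$. So we may assume, as in Schur's theory of
projective representations, that $\alpha$ takes values in the group $\mu$
of $|G|$--th roots of unity. Then $\widehat G=G\times\mu$ is a finite
subgroup of $\widetilde G_\alpha$, acting on $Y$ through $G$. Every
$\widehat G$--bundle on $Y$ splits canonically into summands of weight
$i\in\Z/|G|$, on which $s\in\mu$ acts as the scalar $s^i$. The weight one
part of $K^*_{\widehat G}(Y)$ is ${}^\alpha K^*_G(Y)$.

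Apply Proposition \ref{two} to the $\widehat G$--space $Y$. For a finite
group, the rational cohomology of a quotient complex consists of the
invariant classes, and by (2iii) the same is true in K-theory. So $\Phi$
identifies $K^*_{\widehat G}(Y)\otimes\C$ with the space of families
\[
a_\gamma\in K^*(Y^\gamma)\otimes\C\quad(\gamma\in\widehat G),\qquad
\delta^*a_{\delta\gamma\delta^{-1}}=a_\gamma\quad(\delta\in\widehat G).
\]
Forgetting the group action in \eqref{formula} turns $f([V])$ into $1$.
Hence a bundle $E$ has components $a_\gamma=\sum\lambda[E_\lambda]$,
formed from the eigenbundles of $\gamma$ on $Y^\gamma$, and similarly in
odd degree. A class of weight $i$ therefore gives a family with
$a_{s\gamma}=s^ia_\gamma$ for all $s\in\mu$. Both sides are the direct
sums of their weight spaces, so $\Phi$ is bijective in each weight.

A family of weight one is determined by its components $a_{\hat g}$,
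with $g$ running over representatives of the conjugacy classes of $G$.
The only constraints on these come from the elements which conjugate
$\hat g$ into $\mu\hat g$, that is, from the lifts of elements
$z\in Z_G(g)$. They read $L^\alpha_g(z)\,z^*a_{\hat g}=a_{\hat g}$, which
is the invariance condition in the statement.
\end{proof}

\end{document}
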